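\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\oma}{\otimes_{\max}}
\newcommand{\obin}{\otimes_{\mathrm{bin}}}
\newcommand{\wt}{\widetilde}
\newcommand{\f}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\dg}{\,\mathrm{d}g}

\title{\bf A Scalar Approach to\\ Quantum Group Actions\\ and Nuclearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doplicher, Longo, Roberts and Zsid\'o proved that, for an action of a compact
quantum group $H$ with faithful Haar state and bounded counit, nuclearity of a
$C^*$-algebra is equivalent to nuclearity of its fixed-point algebra. We give
a shorter proof, in which the action is never lifted to a tensor product and
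faithfulness is used only inside $H$.
\end{abstract}

\section{Introduction}

A compact quantum group $H$, in the sense of Woronowicz \cite{W}, has a faithful
Haar state and a bounded counit exactly when it is coamenable \cite{BMT}.
Doplicher, Longo, Roberts and Zsid\'o showed that if such an $H$ acts on a
$C^*$-algebra $A$, then $A$ and its fixed-point algebra are either both nuclear
or both non-nuclear (\cite{DLRZ}, Corollary 7). Ergodic actions had been treated
earlier by H\o egh-Krohn, Landstad and St\o rmer \cite{HLS} and by Boca \cite{B}.

This note proves the theorem, with no further hypothesis, from one observation.
Let $x$ be a positive element in the kernel of $B\oma A\to B\otimes_{\min}A$.
Average $x$ with respect to a variable state of $H$, and evaluate the result in
a fixed state $f$. The scalar function so obtained is a positive element of $H$.
If the fixed-point algebra is nuclear, this element is annihilated by the Haar
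state, so it is zero. Its value at the counit is $f(x)$.

The closest earlier argument, and the shortest known to us, is the original one,
and the plan of testing the kernel against the Haar average is taken from it.
There one constructs a homomorphism
\[
B\oma(A\otimes_{\min}H)\to(B\oma A)\otimes_{\min}H\, ,
\]
uses it to lift the coaction to $B\oma A$, checks the axioms for the lift, and
shows that the lifted expectation is faithful, which rests on the faithfulness
of slice maps on minimal tensor products. None of these four steps occurs below.
They are replaced by Kadison's idea \cite{Kad} of regarding elements of a
$C^*$-algebra as functions on its state space; the little that we need of it is
proved on the spot. For the other implication \cite{DLRZ} invokes the
equivalence between nuclearity and injectivity of the bidual. It is well known
that this can be avoided, and here one standard estimate, Lemma \ref{factor},
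serves both implications.

Among later treatments, De Commer places the theorem within the theory of reduced
and universal completions of actions (\cite{DC}, Theorem 4.8). For compact groups
the original method was adapted to exactness by Ozawa, see \cite{Kat},
Proposition A.13, and \cite{BO}, Section 4.5, while Ozawa and Suzuki obtain an
equivariant version using expectations of finite index (\cite{OS}, Theorem 5.1).
A variant which takes the nuclearity of $H$ as its hypothesis appears in
\cite{Ki}, Lemma 5.3. We do not consider that variant: here, as in \cite{DLRZ},
the nuclearity of $H$ is a conclusion.

The whole proof is contained in Sections 2 and 4. Section 3 illustrates it for
ordinary groups. Section 5 shows that the same reasoning gives the $W^*$-result
of \cite{DLRZ}, which there requires a separate discussion of weak integrals and
weakly closed ideals.
\medskip

\noindent{\bf Notation:}
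\smallskip

We write $\iota$ for an identity map, and $\odot$, $\otimes$, $\oma$ for the
algebraic, minimal and maximal tensor products. $C^*$-algebras need not be
unital or separable. A $C^*$-algebra $A$ is \emph{nuclear} if the canonical
homomorphism $\pi:B\oma A\to B\otimes A$ is injective for every $C^*$-algebra $B$.

We use one textbook fact about tensor products (\cite{BO}, Theorem 3.5.3):
\emph{if $S$ and $T$ are completely positive maps between $C^*$-algebras, then
$S\odot T$ extends to a completely positive map of norm $\|S\|\,\|T\|$ between
the minimal tensor products, and also between the maximal ones.} In particular,
positive functionals define completely positive slice maps. When $B$ is given,
$\wt T$ stands for the extension of $\iota_B\odot T$ to the maximal tensor
products.

\section{Basic Criterion}

We say that a map $T:A\to A$ \emph{factors through} a $C^*$-algebra $C$ if
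$T=S\circ R$ with completely positive contractions $R:A\to C$ and $S:C\to A$.

\begin{lemma}\label{factor}
If $T$ factors through a nuclear $C^*$-algebra, then, for every $B$, the map
$\wt T$ vanishes on the kernel of $\pi:B\oma A\to B\otimes A$.
\end{lemma}

\begin{proof}
For $x\in B\odot A$ we have
\[
\|\wt T(x)\|_{\max}\le\|(\iota\odot R)(x)\|_{\max}
=\|(\iota\odot R)(x)\|_{\min}\le\|\pi(x)\|\, .
\]
By continuity, $\|\wt T(x)\|\le\|\pi(x)\|$ for all $x\in B\oma A$.
\end{proof}

Let $H$ be any unital $C^*$-algebra and $\alpha:A\to A\otimes H$ a completely
positive contraction. Each state $\omega$ of $H$ gives a completely positive
contraction
\[
\alpha_\omega=(\iota\otimes\omega)\circ\alpha:A\to A\, ,
\]
and hence a completely positive contraction $\wt{\alpha_\omega}$ of $B\oma A$.

\begin{proposition}\label{basic}
Suppose that $\alpha_\f$ factors through a nuclear $C^*$-algebra for some
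faithful state $\f$, and that $\alpha_\ep=\iota$ for some state $\ep$.
Then $A$ is nuclear.
\end{proposition}

\begin{proof}
Fix a $C^*$-algebra $B$ and a state $f$ of $B\oma A$. We claim that for each
$x\in B\oma A$ there is an element $h_x\in H$, necessarily unique, such that
\begin{equation}\label{h}
\omega(h_x)=f\big(\wt{\alpha_\omega}(x)\big)
\quad\text{for every state $\omega$ of $H$.}
\end{equation}
If $x=b\otimes a$ with $b\ge0$, take $h_x=(\psi\otimes\iota)(\alpha(a))$, where
$\psi$ is the positive functional $f(b\otimes\,\cdot\,)$ on $A$: both sides of
(\ref{h}) are then $(\psi\otimes\omega)(\alpha(a))$. Linear combinations give a
linear map $x\mapsto h_x$ on $B\odot A$ satisfying (\ref{h}). Splitting $h_x$
into real and imaginary parts, we get
\[
\|h_x\|\le2\sup_\omega|\omega(h_x)|\le2\|x\|_{\max}\, ,
\]
so this map, and (\ref{h}) with it, extends to $B\oma A$ by continuity.

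Now let $x\in\ker\pi$ be positive. By (\ref{h}) every state is non-negative on
$h_x$, that is, $h_x\ge0$. By Lemma \ref{factor},
$\f(h_x)=f(\wt{\alpha_\f}(x))=0$. As $\f$ is faithful, $h_x=0$, and therefore
\[
f(x)=f\big(\wt{\alpha_\ep}(x)\big)=\ep(h_x)=0\, .
\]
Since $f$ was arbitrary, $x=0$. The ideal $\ker\pi$ is spanned by its positive
elements, so it is zero.
\end{proof}

\section{Compact Groups and Nuclearity}

Let $g\mapsto\alpha_g$ be a pointwise norm continuous action of a compact group
$G$ on $A$. Take $H=C(G)$ and let $\alpha(a)\in A\otimes H=C(G,A)$ be the function
$g\mapsto\alpha_g(a)$. If $\f$ is the Haar integral and $\ep$ is evaluation at the
neutral element $e$, then $\alpha_\f$ takes values in the fixed-point algebra and
$\alpha_\ep=\iota$. So Proposition \ref{basic} applies whenever the fixed-point
algebra is nuclear. In this case
\[
h_x(g)=f\big(\wt{\alpha_g}(x)\big)\, ,
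\]
and the proof says that a non-negative continuous function on $G$ with integral
zero must vanish at $e$.

\section{Compact Quantum Groups and Nuclearity}

Let $H$ be a compact quantum group with faithful Haar state $\f$ and bounded
counit $\ep$. All we use is that $H$ is a unital $C^*$-algebra, that the
comultiplication $\delta:H\to H\otimes H$ is a $^*$-homomorphism, and that $\f$
and $\ep$ are states, the first one faithful, with
\begin{equation}\label{haar}
(\iota\otimes\f)\circ\delta=\f(\cdot)1\, ,\qquad
(\iota\otimes\ep)\circ\delta=\iota\, .
\end{equation}
As in \cite{DLRZ}, a \emph{coaction} of $H$ on a $C^*$-algebra $A$ is a
$^*$-homomorphism $\alpha:A\to A\otimes H$ satisfying
\begin{equation}\label{coact}
(\alpha\otimes\iota)\circ\alpha=(\iota\otimes\delta)\circ\alpha\, ,\qquad
(\iota\otimes\ep)\circ\alpha=\iota\, ,
\end{equation}
and its fixed-point algebra is $A^\alpha=\{a\in A:\alpha(a)=a\otimes1\}$.

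\begin{theorem}[Doplicher, Longo, Roberts, Zsid\'o]\label{main}
For every such $H$ and every coaction $\alpha$ of $H$ on a $C^*$-algebra $A$,
the nuclearity of $A$ is equivalent to that of $A^\alpha$.
\end{theorem}

\begin{proof}
The map $\alpha_\f$ is the identity on $A^\alpha$. It takes values in $A^\alpha$,
by the usual computation with (\ref{coact}) and (\ref{haar}):
\begin{align*}
\alpha(\alpha_\f(a))
&=(\iota\otimes\iota\otimes\f)(\alpha\otimes\iota)\alpha(a)\\
&=(\iota\otimes\iota\otimes\f)(\iota\otimes\delta)\alpha(a)
=\alpha_\f(a)\otimes1\, .
\end{align*}
Thus $\alpha_\f$ factors through $A^\alpha$, and the identity map of $A^\alpha$
factors through $A$.

If $A^\alpha$ is nuclear, then so is $A$ by Proposition \ref{basic}, because
$\alpha_\ep=\iota$. If $A$ is nuclear, then so is $A^\alpha$ by Lemma
\ref{factor}, applied to the identity map of $A^\alpha$.
\end{proof}

\begin{corollary}
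The $C^*$-algebra $H$ is nuclear.
\end{corollary}

\begin{proof}
By (\ref{haar}), $\delta_\f$ factors through $\mathbb C$ and $\delta_\ep=\iota$.
Apply Proposition \ref{basic} to $\alpha=\delta$.
\end{proof}

\section{Compact Groups: the $W^*$-case}

Nothing above depends on this section, in which we recover Proposition 10 of
\cite{DLRZ}. Let $N$ and $M$ be von Neumann algebras. A state $f$ of $N\oma M$ is
\emph{binormal} if $f(n\otimes m)$ is weak$^*$ continuous in each variable.
Following Effros and Lance \cite{EL}, let $N\obin M$ be the completion of
$N\odot M$ in the $C^*$-norm given by
\begin{equation}\label{bin}
\|x\|_{\mathrm{bin}}^2=\sup\{f(x^*x): f\text{ binormal}\}\, .
\end{equation}
Binormal states define states of the completion, where (\ref{bin}) remains valid.
Like \cite{DLRZ}, we rely on the theorem that $M$ is injective if and only if
$\pi:N\obin M\to N\otimes M$ is one-to-one for every $N$ \cite{EL,C,Wa}.

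If $T$ is a normal unital completely positive map between von Neumann algebras
and $f$ is binormal, then $f\circ\wt T$ is binormal. By (\ref{bin}) and the
Schwarz inequality, $\iota_N\odot T$ is therefore contractive for the binormal
norms. From now on $\wt T$ denotes its extension to the binormal tensor products.
The estimate in Lemma \ref{factor}, with $\mathrm{bin}$ in place of $\max$, shows
that $\wt T$ vanishes on $\ker\pi$ whenever $T$ factors through an injective
von Neumann algebra by normal unital completely positive maps.

\begin{proposition}
For a pointwise weak$^*$ continuous action $\alpha$ of a compact group $G$ on a
von Neumann algebra $M$, the injectivity of $M$ is equivalent to that of
$M^\alpha$.
\end{proposition}

\begin{proof}
Let $E=\int\alpha_g\dg:M\to M$ be the normal conditional expectation with range
$M^\alpha$. If $M$ is injective, so is its retract $M^\alpha$.

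Suppose that $M^\alpha$ is injective, and fix $N$ and a binormal state $f$.
For $x\in N\obin M$ the function $h_x(g)=f(\wt{\alpha_g}(x))$ is continuous on
$G$, with integral $f(\wt E(x))$. Indeed, this holds for elementary tensors, and
it passes to linear combinations and limits because $\|h_x\|_\infty\le\|x\|$.

If $x=y^*y$ with $y\in\ker\pi$, then $h_x\ge0$, and $\wt E(x)=0$ since $E$ factors
through $M^\alpha$. Hence $h_x=0$ and $f(y^*y)=h_x(e)=0$. As $f$ was arbitrary,
(\ref{bin}) gives $y=0$.
\end{proof}

\end{document}
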